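\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\nl}{{-}}
\newcommand{\nr}{{\sim}}

\title{Representation of generalized BL-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every pseudo-hoop, and so every integral generalized BL-algebra, embeds into an algebra assembled from automorphisms of chains, in which both residuals are computed by points. No assumption on the filters is needed. We deduce that the normal-valued pseudo-hoops are defined by the single inequality $x^2y^2\le yx$ and form the largest variety that omits the negative cone of some lattice-ordered group. We also deduce that every Dedekind $\sigma$-complete generalized BL-algebra is commutative.
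\end{abstract}

\section{Introduction}

A \emph{residuated lattice} is an algebra $(A,\wedge,\vee,\cdot,\ld,/,1)$ with a lattice and a monoid reduct such that
$$ab\le c\iff b\le a\ld c\iff a\le c/b;$$
see \cite{GJKO}. It is \emph{integral} if $1$ is its greatest element. It is a \emph{generalized BL-algebra} (\emph{GBL-algebra}) if it is \emph{divisible}:
$$a\le b\quad\text{implies}\quad a=b(b\ld a)=(a/b)b.$$
An integral, divisible, residuated partially ordered monoid, where joins need not exist, is a \emph{pseudo-hoop} \cite{GLP}. These structures go back to the complementary semigroups of Bosbach \cite{Bo69}. A pseudo-hoop is \emph{prelinear} (or \emph{basic}) if $1$ is the only common upper bound of $x\ld y$ and $y\ld x$, and likewise of $x/y$ and $y/x$. Prelinear pseudo-hoops with a least element $0$ are called \emph{pseudo BL-algebras}.

Examples of GBL-algebras are Heyting algebras, H\'ajek's BL-algebras, lattice-ordered groups ($\ell$-groups) and their negative cones. Every GBL-algebra is the direct product of an $\ell$-group and an integral GBL-algebra \cite{GT}. By Holland's theorem \cite{Ho63}, the first factor embeds into the $\ell$-group $\Aut(\Omega)$ of all automorphisms of some chain $\Omega$. The problem we solve is to find a corresponding representation of the second factor.

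Such representations are known in special cases. Commutative pseudo-hoops and BL-chains are analyzed in \cite{BF} and \cite{AM}, totally ordered pseudo-hoops in \cite{Dv07}, and generalized MV-algebras in \cite{Dv02} and \cite{GT}. The closest result is due to Jipsen and Montagna \cite{JM10}: an integral GBL-algebra \emph{all of whose filters are normal} embeds into a poset product of totally ordered generalized MV-algebras. This hypothesis fails already in the negative cone of $\Aut(\mathbb R)$. It also fails for examples from \cite{JM06}, which Dvure\v censkij and Kowalski \cite{DK} generalized under the name \emph{kites}. Without normality, Botur, Dvure\v censkij and Kowalski \cite[Theorem~5.1]{BDK} represent prelinear pseudo-hoops by functions on a chain. Their representation does not describe the residuals, and they ask how these can be defined by points \cite[Question~1]{BDK}.

We take our outline, a representation followed by diagrams, from the work of Galatos and Gallardo \cite{GG} on distributive $\ell$-pregroups. They replace a Cayley-style representation by one in which residuals are determined locally. To do so they distinguish the points at which a function is injective, where it transports a neighborhood rigidly, from the remaining points, where it collapses the neighborhood. They then move failures of equations between algebras by means of finite diagrams, a device that originates with Holland and McCleary \cite{HM}. We show that a distinction resembling theirs governs the action of a pseudo-hoop on the cosets of a prime filter.

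In Section~\ref{s:embedding} this leads to the embedding theorem: every pseudo-hoop embeds into a \emph{pointed product} of intervals of $\ell$-groups $\Aut(\Omega)$ and kites over such $\ell$-groups. Pointed products modify the poset products of \cite{JM10}, so that a factor is tested at one point of its chain. For prelinear pseudo-hoops, pointed products over chains suffice. This answers the question of \cite{BDK}, after a change of representation. It also follows that pseudo-hoops are exactly the join-free subreducts of integral GBL-algebras.

In Section~\ref{s:diagrams} we record failures in negative cones by diagrams. In Section~\ref{s:normal} we copy every diagram into any pseudo-hoop that is not normal-valued. As a result, the theorems of Wolfenstein \cite{Wo} and Holland \cite{Ho76} on normal-valued $\ell$-groups extend to all pseudo-hoops. The equational description in \cite{BDK} assumes prelinearity and uses infinitely many equations. Ours uses one and needs no such assumption.

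In Section~\ref{s:complete} we prove that Dedekind $\sigma$-complete GBL-algebras are commutative. This is classical for $\ell$-groups \cite{Da}, and is known for pseudo MV-algebras \cite{Dv02} and for finite GBL-algebras \cite{JM06}.

\section{Embedding into a pointed product}\label{s:embedding}

Throughout, $\m A$ is a pseudo-hoop. Products bind more tightly than residuals. We freely use $b\le a\ld b$ and
\begin{gather*}
a\wedge b=a(a\ld b)=(b/a)a,\qquad aA=Aa=\{x:x\le a\},\\
ab\ld c=b\ld(a\ld c),\qquad c/ab=(c/b)/a,\qquad (a\ld c)/b=a\ld(c/b).
\end{gather*}
Reversing the multiplication yields a pseudo-hoop, so every statement has a \emph{mirror} version.

\subsection{Filters and values}

A \emph{filter} is an upward closed submonoid; every filter is a subalgebra. A filter $K$ is \emph{normal} if $a\ld ka$ and $ak/a$ lie in $K$ for all $k\in K$ and $a\in A$. In that case there is a quotient pseudo-hoop $\m A/K$, in which $[a]\le[b]$ iff $a\ld b\in K$; see \cite{GLP}.

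A proper filter is \emph{prime} if any two elements outside it have a common upper bound outside it. A \emph{value} of $d$ is a filter $P$ maximal with respect to omitting $d$. Every filter that omits $d$ extends to a value of $d$. The \emph{cover} $P^*$ of $P$ is the filter generated by $P$ and $d$; it lies in every filter that properly contains $P$.

\begin{lemma}\label{l:prime}
\begin{enumerate}
\item Every value is prime.
\item If $\m A$ is prelinear, then $x\vee y$ exists and equals $(y/(x\ld y))\wedge(x/(y\ld x))$. Moreover, the filters containing a given prime filter form a chain, and the proper ones are prime.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $ab\le c$, then $c=a'b'$, where $b'=a\ld c\ge b$ and $a'=c/b'\ge a$. By induction, $a_1\cdots a_n\le c$ implies $c=c_1\cdots c_n$ with $c_i\ge a_i$; this is the Riesz decomposition of \cite{BDK}. Let $P$ be a value of $d$ and $a,b\notin P$. Then $d$ is above a product of elements of $P\cup\{a\}$, so it has a factor $c\notin P$ with $c\ge a$. As $c\ge d$ is above a product of elements of $P\cup\{b\}$, it has a factor $e\notin P$ with $e\ge b$. Also $e\ge c\ge a$.

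(2) The displayed element $w$ is above $x$ and $y$. If $c\ge x,y$, then $w\ld c$ is above $x\ld y$ and $y\ld x$, so $w\le c$. Now let $P$ be prime and $a,b\in A$. One of $a\ld b$ and $b\ld a$ is in $P$, say the first. Then every filter containing $P$ and $a$ contains $b$, which shows that the filters above $P$ form a chain. Also, a filter above $P$ that omits $b$ omits the upper bound $b/(a\ld b)$ of $a$ and $b$.
\end{proof}

A \emph{nucleus} is a closure operator $j$ with $j(s)j(t)\le j(st)$. If $b=j(b)$, then $(b/e)j(e)\le j((b/e)e)\le b$. Hence $b/e=b/j(e)$, and likewise $e\ld b=j(e)\ld b$. The first part of the next lemma is familiar in the commutative case \cite{BF}.

\begin{lemma}\label{l:identities}
For all $a,x\in A$:
\begin{enumerate}
\item $(x\ld a)/(a\ld x)=x\ld a$.
\item The map $j_x(s)=x\ld xs$ is a nucleus that fixes every element $x\ld y$.
\end{enumerate}
\end{lemma}
\begin{proof}
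(1) Put $s=a\ld x$ and $y=x((x\ld a)/s)$. It suffices to show $y\le a$. We have $ys\le a$ and $a\wedge x\le y\le x$, so $a\ld y=s$. For $b=y/s$ we get $a\le b$ and $bs=y$; hence $s\le b\ld y\le a\ld y=s$. For $c=b\ld a$ we get $a=bc$, so $c\ld s=bc\ld y=s$. Let $e=c/s$. Since $bss=ys\le a$, we have $s\le e$. Since $c\le e$, we have $e\ld s=s$. Therefore $s=e(e\ld s)=es\le c$ and $y=bs\le bc=a$.

(2) By residuation, $j_x$ is a closure operator that fixes each $x\ld y$, and $xj_x(s)=xs$. Writing $xs=s'x$, we get $xj_x(s)j_x(t)=s'xj_x(t)=s'xt=xst$.
\end{proof}

\subsection{Blocks and pointed products}

Let $G$ be an $\ell$-group, with cones $G^-$ and $G^+$. The \emph{negative cone} $G^-$ is an integral GBL-algebra with $x\ld y=x^{-1}y\wedge1$ and $y/x=yx^{-1}\wedge1$. For $z\le1$, the interval $\Gamma(G,z)=[z,1]$, with these residuals and the product $xy\vee z$, is a pseudo BL-algebra. If $C$ is a prime convex $\ell$-subgroup of $G$, then its left cosets form a chain $G/C$. Left translation gives an $\ell$-group homomorphism $G\to\Aut(G/C)$, under which $C$ is the stabilizer of a point; see \cite{Da}.

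Next, let $I$ be an interval of $\mathbb Z$ containing $0$, and let $J=\{j:j,j+1\in I\}$. The \emph{kite} $K(G,I)$ is the disjoint union of the algebra $(G^-)^I$ of \emph{upper} elements and the lattice $(G^+)^J$ of \emph{lower} elements, the latter placed below the former. Its least element $0$ is the lower element with all coordinates $1$. For upper $u$, lower $x,y$ and $j\in J$, one sets $xy=0$, $x\ld u=u/x=1$ and
\begin{equation}\label{e:kite}
\begin{aligned}
(ux)_j&=u_jx_j\vee1, & (xu)_j&=x_ju_{j+1}\vee1,\\
(u\ld x)_j&=u_j^{-1}x_j, & (x/u)_j&=x_ju_{j+1}^{-1},\\
(y/x)_j&=y_jx_j^{-1}\wedge1,\qquad & (x\ld y)_{j+1}&=x_j^{-1}y_j\wedge1.
\end{aligned}
\end{equation}
The elements in the first two rows are lower. Those in the last row are upper, and their unspecified coordinates are $1$. Kites are pseudo BL-algebras by \cite[Lemma~3.2]{DK}.

Given a chain $\Omega$ and $\omega\in\Omega$, a \emph{block} is a pair $(\m M,F)$ of one of two forms:
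\begin{itemize}
\item $\m M=\Gamma(\Aut(\Omega),z)$, where $z(\omega)<\omega$, and $F=\{f\in M:f(\omega)=\omega\}$;
\item $\m M=K(\Aut(\Omega),I)$ and $F=\{u\text{ upper}:u_0(\omega)=\omega\}$.
\end{itemize}
In both cases $F$ is a prime filter. Taking $\Omega=\mathbb Z$ and $z(n)=n-1$, we obtain the two-element block $(\m 2,\{1\})$.

Given a poset $X$ and blocks $(\m M_i,F_i)$ for $i\in X$, their \emph{pointed product} is the set of all $f\in\prod_i M_i$ such that
$$f(i)\ne0\text{ and }i<j\quad\text{imply}\quad f(j)\in F_j.$$
With $\{1\}$ in place of $F_j$, this is the poset product of \cite{JM10}. For $r\in\prod_iM_i$, let $\sigma r(i)=r(i)$ if $r(j)\in F_j$ for all $j>i$, and let $\sigma r(i)=0$ otherwise.

\begin{lemma}\label{l:product}
A pointed product is a bounded integral GBL-algebra. Its products, meets and joins are coordinatewise, and its residuals are obtained by applying $\sigma$ to the coordinatewise residuals. If $X$ is a chain, then it is a pseudo BL-algebra.
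\end{lemma}
\begin{proof}
As the $F_j$ are filters, the set contains $0,1$ and is closed under the three coordinatewise operations. By transitivity of $<$, the function $\sigma r$ belongs to it, and $\sigma r$ is clearly its greatest member below $r$. This gives the residuals.

Let $r(i)=f(i)\ld g(i)$. If $\sigma r(i)=r(i)$, then $f(i)\cdot\sigma r(i)=f(i)\wedge g(i)$. Otherwise $g(j)\le r(j)\notin F_j$ for some $j>i$, so $g(i)=0$ and the same equality holds. Together with the mirror argument, this proves divisibility.

Let $X$ be a chain and $r'(i)=g(i)\ld f(i)$. If $r(j),r'(j)\in F_j$ for all $j>i$, then $\sigma r(i)\vee\sigma r'(i)=1$ by prelinearity of $\m M_i$. Otherwise we may assume $r(j)\notin F_j$ for some $j>i$, so $g(j)\notin F_j$ and $f(j)\neq0$. Then $r'(k)=1$ for $k<j$, $r'(j)\in F_j$ by primeness, and $r'(k)\ge f(k)\in F_k$ for $k>j$. Hence $\sigma r'(i)=1$. The other residual is treated in the same way.
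\end{proof}

\begin{example}\label{e:pointed}
Let $\m M=\Gamma(\Aut(\mathbb R),z)$, where $z(t)=t-1$, and let $P_t$ be the filter of all $f\in M$ that fix $t$. Placing the block $\m2$ below $(\m M,P_0)$ gives the pseudo BL-algebra
$$\{(f,\epsilon)\in M\times 2:\epsilon=0\text{ or }f(0)=0\}.$$
The filter $P_0$ is not normal, so the point $0$ cannot be detected by taking a quotient of $\m M$. However, the motion of points is visible algebraically. If $a(t)>z(t)$ and $ya=as$ in $\m M$, then $y\in P_{a(t)}$ iff $s\in P_t$. We will turn this observation into a definition.
\end{example}

An \emph{integral GMV-algebra} is an integral GBL-algebra in which $x\le y$ implies $(x/y)\ld x=y=x/(y\ld x)$. We need two published results. First, every cancellative integral GBL-algebra is a negative cone \cite{BCGJT}. Second, every integral GMV-algebra $\m B$ is the image of a nucleus $\gamma$ on a negative cone $G^-$, with the order and residuals of $G^-$ and the product $\gamma(xy)$ \cite{GT}. We always replace $G$ by the convex $\ell$-subgroup generated by $B$.

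\begin{lemma}\label{l:GMV}
Let $\m B$, $G$ and $\gamma$ be as above.
\begin{enumerate}
\item $B$ is upward closed in $G^-$. If $x,y,z\in B$ and $z\le\gamma(xy)$, then $\gamma(xy)=xy\vee z$.
\item $B$ generates the monoid $G^-$, and $C\mapsto C\cap B$ is an order isomorphism from the convex $\ell$-subgroups of $G$ onto the filters of $\m B$.
\item For every prime filter $P$ of $\m B$ there are a block $(\m M,F)$ and a homomorphism $g:\m B\to\m M$ with $g^{-1}[F]=P$, which preserves the least element if there is one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $x\in B$ and $x\le y\le1$, then $y=x/(y\ld x)$ in $G^-$, and this element is fixed by $\gamma$. So $xy\vee z$ is an element of $B$ between $xy$ and $\gamma(xy)$.

(2) The first claim follows from (1) and Riesz decomposition. It shows that $C$ is generated by $C\cap B$. Conversely, let $P$ be a filter. If $b\in B$ is above the group product $p_1\cdots p_n$ of elements of $P$, then $b\ge\gamma(p_1\cdots p_n)\in P$. So the convex $\ell$-subgroup generated by $P$ meets $B$ in $P$.

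(3) By compactness, some elementary extension $(G',\gamma')$ of $(G,\gamma)$ has an element $z=\gamma'(z)$ below all of $B$. If $B$ has a least element, we take it as $z$ and let $G'=G$. By (1), applied in $G'$, the algebra $\m B$ is a subalgebra of $\Gamma(G',z)$. By the argument for (2) and Zorn's lemma, there is a convex $\ell$-subgroup $C$ of $G'$ maximal with respect to $C\cap B=P$. Any two strictly larger ones share an element of $B$ outside $P$, since $P$ is prime. Hence $C$ is prime, and $z\notin C$. The action on $G'/C$, with $\omega=C$, gives $g$.
\end{proof}

\subsection{Injectivity at a prime filter}

For a prime filter $P$ of $\m A$ we define
\begin{align*}
L(P)&=\{a: \text{for all }s,\ a\ld as\in P\text{ implies }s\in P\},\\
R(P)&=\{a: \text{for all }s,\ sa/a\in P\text{ implies }s\in P\},
\end{align*}
and we let $N(P)$ be the filter generated by $L(P)\cup R(P)$. Thus $a\in L(P)$ iff $ap\le as$ with $p\in P$ forces $s\in P$. In other words, left translation by $a$ on the cosets of $P$ is injective at the coset $P$. Part (4) of the next lemma says that a translation that is not injective there collapses all of $N(P)$.

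\begin{lemma}\label{l:L}
Let $P$ be a prime filter.
\begin{enumerate}
\item $L(P)$ is upward closed, $P\subseteq L(P)$ and $L(P)P\subseteq L(P)$.
\item If $t\in L(P)$ and $t/e=t$, then $t\in P$ or $e\in P$.
\item If $a\in L(P)$ and $x\in A$, then $a\ld x\in P$ or $x\ld a\in P$.
\item If $x\notin L(P)$ and $x\ld y\in N(P)$, then $x\ld y\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a\le b$, then $a=(a/b)b$, so $bp\le bs$ implies $ap\le as$. If $a\in L(P)$, $p,q\in P$ and $aqp\le aqs$, then $qs\in P$, so $s\in P$. Finally, $1\in L(P)$.

(2) Otherwise $t$ and $e$ have an upper bound $f\notin P$. Then $t/f=t$, so $tf=(t/f)f=t$, contradicting $t\in L(P)$.

(3) We have $x\ld a\in L(P)$ by (1). Apply (2) and Lemma~\ref{l:identities}(1).

(4) Since $j=j_x$ is a nucleus, $E=j^{-1}[P]$ is a filter. It properly contains $P$, because $x\notin L(P)$. As $j$ fixes $x\ld y$, it suffices to show $L(P)\cup R(P)\subseteq E$. Let $a\in L(P)$ and suppose $b=j(a)\notin P$. By primeness, there is $e\ge b$ with $e\in E$ and $e\notin P$. The element $c=b/e=b/j(e)$ is above $a$, so it lies in $L(P)$. But $cj(e)=b=ce$ and $j(e)\in P$, so $e\in P$, a contradiction. For $a\in R(P)$, use $c=e\ld b=j(e)\ld b$ instead.
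\end{proof}

For prime filters $P$ and $Q$ we write $a:P\to Q$ if, for all $y$ and $s$,
$$ya=as\quad\text{implies}\quad(y\in Q\iff s\in P).$$
We call such $y$ and $s$ \emph{partners}. Since $aA=Aa$, every element has a partner on either side. So, for a given $a$, each of $P$ and $Q$ determines the other. Mirroring reverses the arrows.

\begin{lemma}\label{l:arrows}
Let $P,Q,S$ denote prime filters.
\begin{enumerate}
\item $a\in L(P)$ iff $a:P\to Q$ for some $Q$. Also, $a\in R(Q)$ iff $a:P\to Q$ for some $P$.
\item If $a:P\to Q$, then $a\in P$ iff $a\in Q$, and in this case $P=Q$.
\item Let $a:P\to Q$. If $ca:P\to S$, then $c:Q\to S$. If $ac:S\to Q$, then $c:S\to P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a:P\to Q$, then $a\in L(P)$, since $s$ and $a\ld as$ have a common partner. Conversely, let $a\in L(P)$ and $Q=\{y:ya\in aP\}$. Then $Q$ is a submonoid. By the definition of $L(P)$, it is upward closed and satisfies the displayed condition; in particular it is proper. If $y,y'\notin Q$, then their partners have an upper bound $e\notin P$, and $ae/a\notin Q$ is an upper bound of $y,y'$. The second claim is the mirror of the first.

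(2) The element $a$ is its own partner. If $a\in P$ and $ya=as$, then $y\in P$ iff $ya\in P$ iff $s\in P$; so $a:P\to P$.

(3) Let $yc=cw$, and choose $s$ with $wa=as$. Then $yca=cas$, so $y\in S$ iff $s\in P$ iff $w\in Q$. The second claim is the mirror.
\end{proof}

\begin{lemma}\label{l:transport}
If $a:P\to Q$, then $N(P)=N(Q)$ and $a^2/a\in L(Q)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:arrows}(2) we may assume $a\notin P$. For the first claim, by mirror symmetry it suffices to show $L(Q)\cup R(Q)\subseteq N(P)$. Note that $a\in N(P)$. Also $Q\subseteq N(P)$, since $y\ge ya\in aP$ for $y\in Q$.

Let $b\in R(Q)$. By the mirror of Lemma~\ref{l:L}(3), $b/a\in Q$ or $a/b\in Q$. In the first case $b\ge(b/a)a\in N(P)$. In the second case $a(a\ld b)=(a/b)b\in R(Q)$. So $a\ld b\in R(P)$ by Lemma~\ref{l:arrows}(3), and $b\ge a(a\ld b)\in N(P)$.

Let $b\in L(Q)$ and $z=ba/a$. Then $z\ge b$ is in $L(Q)$ and $za=ba\le b$, so it suffices to show $z\in N(P)$. Suppose not. Then $z\notin Q$ and $z\notin L(P)$. The element $p=z\ld za$ is above $a$, so $p\in P$ by Lemma~\ref{l:L}(4). For $e=a/p$ we have $a=ep$ and $e\notin P$. By Lemma~\ref{l:arrows}(2,3), we get $e:P\to Q$ and $e\notin Q$. Now
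$$(z/e)a=(z/e)ep\le zp=za=ba,$$
so $z/e=z$. This contradicts Lemma~\ref{l:L}(2) for $Q$.

For the second claim, let $t=a\ld a^2$ and $c=a/t$. As $t\ge a$, we have $a=ct$ and $t:P\to S$ for some $S$; hence $c:S\to Q$. Suppose first that $a\in L(S)$. Since $a=(a/c)c$, Lemma~\ref{l:arrows}(3) gives $a/c\in L(Q)$. Also $(a/c)a=(a/c)ct=at=a^2$, so $a^2/a\ge a/c$ is in $L(Q)$. Suppose now that $a\notin L(S)$. Since $t\in R(S)$, Lemma~\ref{l:L}(4) gives $t\in S$, so $t\in P$. From $aa=at$ we get $a\in Q$, so $a^2/a\in Q\subseteq L(Q)$.
\end{proof}

\subsection{Components}

Call two prime filters \emph{conjugate} if they are related by the equivalence relation generated by the arrows. A \emph{component} is a pseudo-hoop $\m B$ together with a conjugacy class $\C$ of its prime filters such that $\bigcap\C=\{1\}$ and, for all $Q\in\C$ and $x,y\in B$,
\begin{equation}\label{e:component}
x\notin L(Q)\Rightarrow x\ld y\in Q,\qquad x\notin R(Q)\Rightarrow y/x\in Q.
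\end{equation}

\begin{lemma}\label{l:component}
Let $P$ be a prime filter of $\m A$ with $N:=N(P)\ne P$, let $\C$ be its conjugacy class, and let $K=\bigcap\C$. Then $K$ is normal in $\m N$, and $\m N/K$, with the images of the members of $\C$, is a component.
\end{lemma}
\begin{proof}
Let $Q\in\C$. By Lemma~\ref{l:transport}, $N(Q)=N$. Also $Q\neq N$, as otherwise Lemma~\ref{l:arrows}(2) would give $\C=\{Q\}$ and $P=N$.

Let $k\in K$ and $a\in N$. If $a\notin L(Q)$, then $a\ld ka\in Q$ by Lemma~\ref{l:L}(4). If $a:Q\to Q'$, then $a\ld ka$ is a partner of $k\in Q'$, so again it lies in $Q$. With the mirror argument, this shows that $K$ is normal in $\m N$.

The filter $Q$ is a union of classes modulo $K$, and its image is prime. So conditions such as $a\ld as\in Q$ and $a\ld ya\in Q$ are unaffected by passing to the quotient. If $a\in N$ is not in $L(Q)$, then $a\ld as\in Q$ for all $s\in N$, including some $s\notin Q$. Hence the sets $L(Q)$ and $R(Q)$ and the arrows computed in $\m N/K$ are the images of those computed in $\m A$. Finally, \eqref{e:component} is Lemma~\ref{l:L}(4) and its mirror.
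\end{proof}

We call $\m N/K$ the \emph{component of $\m A$ at $P$}.

For the rest of this subsection, $(\m B,\C)$ is a component. By \eqref{e:component} and Lemma~\ref{l:L}(3), every $Q\in\C$ contains $x\ld y$ or $y\ld x$, and likewise for $/$. Hence $\m B$ is prelinear, and it is an integral GBL-algebra by Lemma~\ref{l:prime}(2).

\begin{lemma}\label{l:defect}
Let $x\le y$ in $\m B$, and put $s=x/y$, $y'=s\ld x$ and $e=y/y'$. Then $y=ey'$ and $s/e=s$. If $s\vee e=1$, then $y'=y$.
\end{lemma}
\begin{proof}
By residuation, $y\le y'$ and $x/y'=s$. So $y=ey'$ and $s/e=x/ey'=s$. If $s\vee e=1$, then $y'=sy'\vee ey'\le y$.
\end{proof}

\begin{lemma}\label{l:U}
If $\m B$ is not an integral GMV-algebra, then it has a least element $0$ and a proper filter $U$, containing every member of $\C$, such that:
\begin{enumerate}
\item If $x\notin U$, then $x\ld y\in U$ and $y/x\in U$ for all $y$. In particular, $U$ is normal.
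\item If $x,y\notin U$ and $u\in U$, then $xy=0$ and $x\le u$.
\item $\m U$ is the negative cone of an $\ell$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
The conclusion is its own mirror, so we may assume $(x/y)\ld x\ne y$ for some $x\le y$. By Lemma~\ref{l:defect}, there are $s,e$ with $s/e=s$ and $s\vee e\ne1$. Choose $Q_0\in\C$ omitting $s\vee e$, and put $U=L(Q_0)$. By Lemma~\ref{l:L}(2), $s\notin U$.

Let $c\in U$. Then $c\ld s\notin Q_0$, since otherwise $s\ge c(c\ld s)\in U$. As $(c\ld s)/e=c\ld s$, Lemma~\ref{l:L}(2) gives $c\ld s\notin U$. If we had $b\in U$ and $cb\notin U$, then $q=cb\ld s$ would be in $Q_0$ by \eqref{e:component}, giving $c\ld s\ge bq\in U$. So $U$ is a proper filter.

(1) Let $x\notin U$. By \eqref{e:component}, $x\ld y\in Q_0$, and also $y/x\in Q_0$ unless $x\in R(Q_0)$. So assume $x:Q\to Q_0$. By Lemma~\ref{l:arrows}(3), $x^2\notin L(Q)$, so $p=x^2\ld y\in Q$. Choose $q\in Q_0$ with $qx=xp$. Then $(x^2/x)qx=x^2p\le y$. So $y/x\ge(x^2/x)q$, which is in $U$ by Lemma~\ref{l:transport}.

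(2) We first claim that
\begin{equation}\label{e:square}
Q\in\C,\ Q\subseteq U\text{ and }x,y\notin U\quad\text{imply}\quad xy\notin L(Q)\cup R(Q).
\end{equation}
Indeed, $t=x\ld xy$ is in $U$ by (1), and $y=tf$ for $f=t\ld y$. So $f\notin U$, and hence $f\notin Q$. As $xyf=xtf=xy$, we get $xy\notin L(Q)$. The other half is the mirror.

Next let $Q\in\C$, $Q\subseteq U$ and $a:Q\to Q'$, and suppose that $y\in Q'$ is not in $U$. Then $ya\in aQ\subseteq L(Q)$, so $a\in U$ by \eqref{e:square}. Thus $y\ge ya\in aQ\subseteq U$, a contradiction. Arrows $Q'\to Q$ are treated by the mirror argument. Since $Q_0\subseteq U$, every member of $\C$ lies in $U$.

If $x,y\notin U$, then \eqref{e:square} and \eqref{e:component} give $xy\ld w\in\bigcap\C$ for all $w$. So $xy$ is the least element. For $u\in U$, the element $u\ld x$ is outside $U$, and hence outside every $Q\in\C$. So $x\ld u\in\bigcap\C$, that is, $x\le u$.

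(3) For $u\in U$ we have $u\ld0\notin U$, so $U\subseteq L(Q)$ for all $Q\in\C$ by \eqref{e:component}. Let $u,v\in U$, $v'=u\ld uv$ and $f=v'\ld v$. Then $uv'f=uv=uv'$, so $f\in\bigcap\C$ and $v'=v$. With the mirror statement, this shows that $\m U$ is cancellative, and \cite{BCGJT} applies.
\end{proof}

\begin{theorem}\label{t:block}
For every $P\in\C$ there are a block $(\m M,F)$ and a homomorphism $g:\m B\to\m M$ with $g^{-1}[F]=P$, which preserves joins, and the least element if there is one.
\end{theorem}
\begin{proof}
Joins are preserved automatically, by Lemma~\ref{l:prime}(2). By Lemma~\ref{l:GMV}(3), we may assume that $\m B$ is as in Lemma~\ref{l:U}, with $U=G^-$. Call the elements of $U$ upper and the others lower. The maps $\nl a=0/a$ and $\nr a=a\ld0$ send upper elements to lower ones and lower elements to upper ones. In $G^-$, the equality $s/e=s$ means $s\vee e=1$. So Lemma~\ref{l:defect}, applied to $0\le x$, and its mirror give $\nr\nl x=x=\nl\nr x$ for lower $x$. Consequently, for upper $u$ and lower $x,y$,
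\begin{equation}\label{e:neg}
\begin{aligned}
\nl(ux)&=(\nl x)/u, & \nr(xu)&=u\ld(\nr x),\\
u\ld x&=\nr((\nl x)u), & x/u&=\nl(u(\nr x)),\\
y/x&=(\nl y)\ld(\nl x),\qquad & x\ld y&=(\nr x)/(\nr y).
\end{aligned}
\end{equation}
On $U$ define $\pi=\nr\nl$, $\kappa=\nl\nr$, $\theta=\nl\nl$ and $\eta=\nr\nr$. Then
$$\eta\theta=\pi,\qquad\theta\eta=\kappa,\qquad\theta\pi=\theta=\kappa\theta,\qquad\eta\kappa=\eta=\pi\eta.$$

\emph{The maps $\pi$ and $\kappa$ are projections onto direct factors.} Let $D$ be the filter $\{e\in U:\nl e=0\}$, and let $v\in U$. For $e\in D$ we have $\pi(v)/e=(\nl v)\ld(0/e)=\pi(v)$, so $\pi(v)\vee e=1$. By Lemma~\ref{l:defect}, $v=e\pi(v)$ for some $e\in U$ with $(\nl v)/e=\nl v$. Since $\nl v=c\ld0$ for $c=\theta(v)$, this says that $c\ld(\nl e)=c\ld0$. Multiplying by $c$ and using $\nl e\le c$, we get $e\in D$. Thus $G$ is the direct product of the convex $\ell$-subgroup generated by $D$ and its polar, and $\pi$ is the restriction to $U$ of the second projection. The claim for $\kappa$ is the mirror.

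\emph{The maps $\theta$ and $\eta$ extend to endomorphisms of $G$.} For $u,v\in U$, the formulas \eqref{e:neg} give $(\nl v)u=\nl(u\ld\pi(v))$ and
$$\theta(u)\ld\theta(v)=(\nl u)/(\nl v)=\nl((\nl v)u)=\theta(u\ld\pi(v))=\theta(u\ld v).$$
The last step uses $\theta=\theta\pi$ and that $\pi$ is an idempotent endomorphism. Also $\theta(1)=1$, so $\theta$ preserves the order. From $\theta(uv)\le\theta(u)$ and $\theta(u)\ld\theta(uv)=\theta(v)$ we get $\theta(uv)=\theta(u)\theta(v)$. So $\theta$ preserves products and meets, and it extends to an endomorphism of the $\ell$-group $G$. The same holds for $\eta$.

\emph{Coordinates.} Let $C$ be the convex $\ell$-subgroup with negative cone $P$; it is prime or equal to $G$. Let $\Omega=G/C$ and $\omega=C$, let $\rho:G\to\Aut(\Omega)$ be the action, and let $H=\rho[G]$. In any decomposition of $H$ as a direct product of two $\ell$-groups, one factor is trivial. Indeed, one factor lies in the stabilizer of $\omega$ by primeness, and, being normal, it fixes every point.

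Hence, if $\tau:G\to H$ is a surjective homomorphism, then $\tau\kappa$ is trivial or equal to $\tau$. So either $\tau\theta$ is trivial, or $\tau\theta\eta=\tau$ and $\tau\theta$ is onto. The same holds with $\theta$ and $\eta$ interchanged.

For $n\ge0$ put $\rho_n=\rho\theta^n$ and $\rho_{-n}=\rho\eta^n$. Let $I$ consist of $0$ and all $i$ for which $\rho_i$ is non-trivial; this is an interval. By induction on $|i|$, every $\rho_i$ with $i\in I$ is onto $H$, and for $j\in J$ we have $\rho_j\theta=\rho_{j+1}$ and $\rho_{j+1}\eta=\rho_j$. For lower $x$ we have $\nl x=\theta(\nr x)$ and $\nr x=\eta(\nl x)$. Therefore
$$\rho_j(\nl x)=\rho_{j+1}(\nr x),\qquad\rho_j\kappa=\rho_j,\qquad\rho_{j+1}\pi=\rho_{j+1}\qquad(j\in J).$$
Moreover, for $i\in I$, we have $\rho_i(\nl x)=1$ if $i+1\notin I$, and $\rho_i(\nr x)=1$ if $i-1\notin I$.

Define $g:\m B\to K(\Aut(\Omega),I)$ by giving an upper $u$ the coordinates $u_i=\rho_i(u)$, and a lower $x$ the coordinates
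$$x_j=\rho_j(\nl x)^{-1}=\rho_{j+1}(\nr x)^{-1}.$$
The left column of \eqref{e:neg} yields
\begin{align*}
(ux)_j&=(x_j^{-1}u_j^{-1}\wedge1)^{-1}=u_jx_j\vee1,\\
(u\ld x)_j&=\rho_j\kappa((\nl x)u)^{-1}=u_j^{-1}x_j,\\
(y/x)_j&=\rho_j(\nl y)^{-1}\rho_j(\nl x)\wedge1=y_jx_j^{-1}\wedge1,
\end{align*}
and $(y/x)_i=1$ if $i\notin J$. In the same way, using $\rho_{j+1}$ and $\pi$, the right column of \eqref{e:neg} yields the right column of \eqref{e:kite}. The remaining cases follow from Lemma~\ref{l:U}(2), since $g(0)=0$. So $g$ is a homomorphism, and $g^{-1}[F]=P$.
\end{proof}

\subsection{The embedding theorem}

A \emph{point} of $\m A$ is a prime filter $P$ such that $N(P)\ne P$ or $P$ is a value. We put $N_P=N(P)$ if $N(P)\ne P$, and $N_P=P^*$ otherwise. In both cases $P\subsetneq N_P$; so if $P$ is a value of $d$, then $d\in N_P$.

\begin{lemma}\label{l:local}
For every point $P$ there are a block $(\m M_P,F_P)$ and a monoid homomorphism $h_P:\m A\to\m M_P$ such that:
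\begin{enumerate}
\item $h_P^{-1}[F_P]=P$, and $h_P(a)=0$ for $a\notin N_P$.
\item $h_P(a\ld b)=h_P(a)\ld h_P(b)$ whenever $a\ld b\in N_P$, and likewise for $/$.
\item $h_P$ preserves all existing finite joins, including the empty one.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N(P)=P$, let $h_P:\m A\to\m2$ be the characteristic function of $P$. Only (2) for $a\notin P$ needs proof. In that case $a\notin L(P)$, so the filter $j_a^{-1}[P]$ contains $P^*$. Thus $a\ld b\in P^*$ implies $a\ld b\in P$, as required.

Otherwise let $\m B=\m N/K$ be the component at $P$, and take $g$ from Theorem~\ref{t:block}. Put $h_P(a)=g([a])$ for $a\in N$, and $h_P(a)=0$ for $a\notin N$. As $N$ is a filter, $h_P$ is a monoid homomorphism, and (1) holds. By Lemmas~\ref{l:L}(4) and~\ref{l:transport},
\begin{equation}\label{e:outside}
a\notin N\text{ and }a\ld b\in N\quad\text{imply}\quad a\ld b\in K.
\end{equation}
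So both sides of (2) are $1$ if $a\notin N$. If $a\in N$, then $b\in N$, and (2) holds because $g$ is a homomorphism.

For (3), let $c$ be the join of a finite set $S$. If $c\notin N$, then $S$ misses $N$ and there is nothing to prove. Let $c\in N$. For $n\in N$ we have $c\ld n=\bigwedge_{a\in S}a\ld n$. By \eqref{e:outside}, this lies in $K$ iff $a\ld n\in K$ for all $a\in S\cap N$. So $[c]$ is the join in $\m B$ of the $[a]$ with $a\in S\cap N$, and $g$ preserves this join.
\end{proof}

\begin{lemma}\label{l:separate}
If $a\not\le b$ in $\m A$, then there is a value $P$ with $a,b\in N_P$ and $h_P(a)\not\le h_P(b)$.
\end{lemma}
\begin{proof}
For a value $P$ of $a\ld b$ we have $h_P(a)\ld h_P(b)=h_P(a\ld b)\ne1$. In particular $h_P(a)\ne0$, so $a\in N_P$ and $b\ge a(a\ld b)\in N_P$.
\end{proof}

We order the points by $P<Q$ iff $N_P\subseteq Q$; this is a strict partial order. A set $Y$ of points is \emph{full} if for all $P\in Y$ and $c\notin N_P$ there is $Q\in Y$ with $P<Q$, $c\in N_Q$ and $c\notin Q$.

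\begin{lemma}\label{l:full}
If $Y$ is full, then $\varphi(a)=(h_P(a))_{P\in Y}$ defines a homomorphism from $\m A$ into the pointed product of the blocks $(\m M_P,F_P)$ over $Y$. It preserves all existing finite joins.
\end{lemma}
\begin{proof}
If $h_P(a)\ne0$ and $P<Q$, then $a\in N_P\subseteq Q$, so $h_Q(a)\in F_Q$. Thus $\varphi(a)$ lies in the pointed product, and only the residuals remain to be checked. Let $r(P)=h_P(a)\ld h_P(b)$. If $a\ld b\in N_P$, then $r(Q)=h_Q(a\ld b)\in F_Q$ for all $Q>P$, so $\sigma r(P)=r(P)=h_P(a\ld b)$. If $a\ld b\notin N_P$, fullness gives $Q>P$ with $r(Q)=h_Q(a\ld b)\notin F_Q$, so $\sigma r(P)=0=h_P(a\ld b)$. The other residual is treated in the same way.
\end{proof}

\begin{theorem}\label{t:embedding}
Every pseudo-hoop embeds into a pointed product of blocks, by an embedding that preserves all existing finite joins.
\end{theorem}
\begin{proof}
The set of all values is full: extend $N_P$ to a value of $c$. The resulting homomorphism is injective by Lemma~\ref{l:separate}.
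\end{proof}

With Lemma~\ref{l:product} and the theorems of \cite{GT} and \cite{Ho63} quoted in the introduction, we obtain the following.

\begin{corollary}
Up to isomorphism, the GBL-algebras are exactly the subalgebras of the algebras $\Aut(\Omega)\times\m D$, where $\Omega$ is a chain and $\m D$ is a pointed product of blocks. The pseudo-hoops are exactly the join-free subreducts of integral GBL-algebras.
\end{corollary}

\begin{corollary}\label{c:prelinear}
A pseudo-hoop is prelinear iff it embeds into a direct product of pointed products of blocks over chains. For a pseudo BL-algebra, the embedding can be taken to preserve $0$.
\end{corollary}
\begin{proof}
Sufficiency follows from Lemma~\ref{l:product}. Let $\m A$ be prelinear. By Lemmas~\ref{l:separate} and~\ref{l:full}, it suffices to place each value $P_0$ in a full chain of points. We consider only filters containing $P_0$; by Lemma~\ref{l:prime}(2), they are comparable under inclusion.

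Suppose that $Q\subsetneq Q'\subsetneq N_Q$ for points $Q,Q'$. Then $N_Q$ does not cover $Q$, so $N_Q=N(Q)$. If $a\notin L(Q)$, then $j_a$ maps $N_Q$ into $Q$ by Lemma~\ref{l:L}(4), so $a\notin L(Q')$. Therefore
\begin{equation}\label{e:nested}
L(Q')\subseteq L(Q),\qquad R(Q')\subseteq R(Q),\qquad N_{Q'}\subseteq N_Q.
\end{equation}
Let $Y$ be the set of points $Q'$ for which no such $Q$ exists. Then $P_0\in Y$, and $Y$ is a chain under $<$.

To see that $Y$ is full, let $P\in Y$ and $c\notin N_P$, and take a value $V\supseteq N_P$ of $c$. Let $Z$ be the set of points $Q$ with $Q\subseteq V\subsetneq N_Q$, and let $W=\bigcap Z$. We claim that $W\in Z$. This is clear if $Z=\{V\}$. Otherwise take $Q\in Z$ other than $V$. By \eqref{e:nested}, $L(Q)\subseteq L(Q'')$ for all $Q''\in Z$ contained in $Q$. Hence $L(Q)\subseteq L(W)$, and likewise $R(Q)\subseteq R(W)$. So $N(W)\supseteq N(Q)\supsetneq V$, which proves the claim.

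By \eqref{e:nested}, the least element $W$ of $Z$ belongs to $Y$. We have $c\notin W$ and $c\in V^*\subseteq N_W$. Since $c\notin N_P$ and $Y$ is a chain, $P<W$.
\end{proof}

\section{From a negative cone to a diagram}\label{s:diagrams}

In this section we adapt the diagrams of \cite{HM} and \cite{GG} to terms in $\wedge,\vee,\cdot,\ld,/,1$. In integral algebras, $s=t$ is equivalent to $(s\ld t)\wedge(t\ld s)=1$, so we consider only equations $t=1$.

A \emph{diagram} is a finite chain $\Delta$ together with, for each variable $x$, an injective order-preserving partial function $g_x$ on $\Delta$ such that $g_x(p)\le p$ whenever it is defined. To each term $t$ we attach partial functions $t^+$ and $t^-$, which stand for the value of $t$ and its inverse. We put $x^+=g_x$, $x^-=g_x^{-1}$, $1^+=1^-=\mathrm{id}$ and
\begin{align*}
(st)^+&=s^+t^+, & (st)^-&=t^-s^-,\\
(s\wedge t)^+&=\min(s^+,t^+), & (s\wedge t)^-&=\max(s^-,t^-),\\
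(s\vee t)^+&=\max(s^+,t^+), & (s\vee t)^-&=\min(s^-,t^-),\\
(s\ld t)^+&=\min(s^-t^+,\mathrm{id}), & (s\ld t)^-&=\max(t^-s^+,\mathrm{id}),\\
(t/s)^+&=\min(t^+s^-,\mathrm{id}), & (t/s)^-&=\max(s^+t^-,\mathrm{id}).
\end{align*}
Minima and maxima are defined where both arguments are. The equation $t=1$ \emph{fails} in the diagram at $p$ if $t^+(p)$ is defined and $t^+(p)<p$.

\begin{example}\label{e:diagram}
Let $\Delta=\{1,2,3\}$, $g_x=\{(3,2),(2,1)\}$ and $g_y=\{(3,3),(2,1)\}$. Then $(yx)^+(3)=1$ and $(x\ld yx)^+(3)=2$. So $y$ fixes the point $3$, while its conjugate $x\ld yx$ does not. We will use this diagram to detect values that are not normal in their covers.
\end{example}

\begin{lemma}\label{l:todiagram}
An equation that fails in a negative cone fails in a diagram.
\end{lemma}
\begin{proof}
By Holland's theorem, $t=1$ fails in some $\Aut(\Omega)^-$ under an assignment $x\mapsto f_x$. The value of $t$ moves some point $p$. Applied to the total functions $f_x$, the recursion above computes the value of each term and its inverse. The computation of $t^+(p)$ visits only finitely many points. Let $\Delta$ be the set of these points and $g_x=f_x\cap\Delta^2$.
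\end{proof}

The next lemma says that a diagram occupying a short enough interval is not affected by the truncation of products.

\begin{lemma}\label{l:short}
Let $\Delta\subseteq\Omega$ carry a diagram, and let $z\in\Aut(\Omega)^-$ satisfy $z(\max\Delta)<\min\Delta$. If each $f_x\in\Gamma(\Aut(\Omega),z)$ extends $g_x$, then the value of every term $t$ in $\Gamma(\Aut(\Omega),z)$ extends $t^+$, and its inverse extends $t^-$.
\end{lemma}
\begin{proof}
We use induction on $t$; only products need comment. For $p,q\in\Delta$ we have $z(p)<q<z^{-1}(p)$. So $(ff'\vee z)(p)=ff'(p)$ whenever $ff'(p)\in\Delta$. Likewise, $(ff'\vee z)^{-1}(p)=(ff')^{-1}(p)$ whenever the latter is in $\Delta$.
\end{proof}

\section{From a diagram to a pseudo-hoop}\label{s:normal}

A pseudo-hoop is \emph{normal-valued} if every value is normal in its cover. The same definition, with convex $\ell$-subgroups, applies to $\ell$-groups. By Wolfenstein's theorem \cite{Wo,Da}, an $\ell$-group is normal-valued iff its negative cone satisfies $x^2y^2\le yx$. The $\ell$-group $\Aut(\mathbb R)$ is not normal-valued.

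As in \cite{Ho76}, we use McCleary's classification of transitive primitive $\ell$-permutation groups as regular, doubly transitive or periodic; see \cite{Mc,Gl}. In the periodic case a stabilizer is doubly transitive on an interval, and doubly transitive $\ell$-permutation groups are $n$-transitive for all $n$, in the ordered sense. We need the following consequence.
\begin{quote}
If $C$ is a maximal convex $\ell$-subgroup of $H$ that is not normal, then the point $C$ of $H/C$ lies in a convex set $\Lambda$, densely ordered and without endpoints, such that every order isomorphism between finite subsets of $\Lambda$ is induced by an element of $H$.
\end{quote}

\begin{lemma}\label{l:fromdiagram}
Let $\m B$ and $G$ be as in Lemma~\ref{l:GMV}. Let $P$ be a value of $\m B$, and let $C$ and $C^*$ correspond to $P$ and $P^*$. Then $P$ is normal in $P^*$ iff $C$ is normal in $C^*$. If it is not, then every equation that fails in a diagram fails in $\m B$.
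\end{lemma}
\begin{proof}
Suppose that $C$ is normal in $C^*$. For $p\in P$ and $a\in P^*$ we have $a\ld\gamma(pa)\ge a^{-1}pa\in C$, and likewise on the other side. So $P$ is normal in $P^*$.

Suppose that $C$ is not normal in $C^*$. Let $\Omega=C^*/C$ and $\omega=C$, and take $\Lambda$ as above. Fix $b\in P^*$ outside $P$, so that $b(\omega)<\omega$. Choose $\alpha,\beta\in\Lambda$ with
$$b(\omega)<\alpha<\omega<\beta<b^{-1}(\alpha).$$
Let $t=1$ fail in a diagram at $p$. Identify $\Delta$ with a subset of $(\alpha,\beta)$ in such a way that $p=\omega$. Each $g_x$ is induced by some $k_x\in C^*$. The element $f_x=(k_x\wedge1)\vee b$ lies in $P^*$. It also induces $g_x$, since $b$ maps $\Delta$ below $\alpha$.

Evaluate $t$ in $\m B$ under $x\mapsto f_x$, and let $z\in P^*$ be the meet of $b$ and the values of all subterms. By Lemma~\ref{l:GMV}(1), $t$ has the same value in $\m B$ as in $\Gamma(C^*,z)$. Since $z(\max\Delta)<\alpha$, Lemma~\ref{l:short} shows that this value moves $\omega$. So it is not in $P$, and $t=1$ fails in $\m B$.

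For the diagram of Example~\ref{e:diagram}, this gives $f_x\in P^*$ and $f_y\in P$ with $f_x\ld f_yf_x\notin P$. So $P$ is not normal in $P^*$.
\end{proof}

In the next theorem, equations may involve $\vee$ if $\m A$ is an integral GBL-algebra.

\begin{theorem}\label{t:normal}
The following are equivalent for a pseudo-hoop $\m A$.
\begin{enumerate}
\item $\m A$ is normal-valued.
\item $\m A$ satisfies $x^2y^2\le yx$.
\item $\m A$ satisfies an equation that fails in some negative cone.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Being normal-valued clearly passes to quotients. It also passes to a filter $N$: a value $P$ of $d$ in $\m N$ extends to a value $Q$ of $d$ in $\m A$, and then $Q\cap N=P$ and $P^*\subseteq Q^*$. So every component $\m B$ of $\m A$ is normal-valued.

If $\m B$ is an integral GMV-algebra, then $G$ is normal-valued by Lemmas~\ref{l:GMV}(2) and~\ref{l:fromdiagram}. So the inequality holds in $G^-$, and applying $\gamma$ shows that it holds in $\m B$. Otherwise, the same argument shows that it holds in the filter $U$ of Lemma~\ref{l:U}. If $x$ or $y$ is outside $U$, then $x^2y^2=0$. Thus the inequality holds in every component, and it holds in $\m2$. Hence it holds in $h_P[N_P]$ for every value $P$, and so in $\m A$ by Lemma~\ref{l:separate}.

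(2)$\Rightarrow$(3). The inequality fails in $\Aut(\mathbb R)^-$.

(3)$\Rightarrow$(1). By Lemma~\ref{l:todiagram}, $\m A$ satisfies an equation that fails in a diagram. Let $P$ be a value. If $N(P)=P$, then $P$ is the kernel of the homomorphism $h_P:P^*\to\m2$, so it is normal in $P^*$.

Otherwise, the component $\m B=\m N/K$ at $P$ satisfies the equation. As $K\subseteq P\subseteq P^*\subseteq N$, it suffices to prove normality for the images of $P$ and $P^*$ in $\m B$, which we denote by the same letters. If $\m B$ is an integral GMV-algebra, apply Lemma~\ref{l:fromdiagram}. If not, then either $P=U$, which is normal, or $P^*\subseteq U$. In the last case apply Lemma~\ref{l:fromdiagram} to $\m U$.
\end{proof}

\begin{corollary}
The normal-valued pseudo-hoops form a variety, defined relative to pseudo-hoops by $x^2y^2\le yx$. Every variety of pseudo-hoops is either contained in this variety or contains all negative cones of $\ell$-groups, but not both. The same holds for integral GBL-algebras.
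\end{corollary}

\section{Complete GBL-algebras}\label{s:complete}

A lattice is \emph{Dedekind $\sigma$-complete} if each of its non-empty, countable, bounded subsets has a meet and a join. We call an integral GBL-algebra \emph{Archimedean} if
$$b\le e^n\text{ for all }n\ge1\quad\text{implies}\quad be=b=eb.$$
The passage from completeness to this property requires an argument, because multiplication need not distribute over infinite meets.

\begin{lemma}\label{l:archimedean}
Every Dedekind $\sigma$-complete integral GBL-algebra is Archimedean.
\end{lemma}
\begin{proof}
We first show that in every pseudo-hoop, for $n\ge1$,
\begin{equation}\label{e:step}
b\le e^{n+1}\quad\text{implies}\quad b/t\le e^n,\qquad\text{where }t=b\ld be.
\end{equation}
In $\Gamma(G,z)$, using the group operations, we have $t=e\vee b^{-1}z$. So
$$bt^{-1}\le(e^{n+1}\vee z)(e^{-1}\wedge z^{-1}b)\le e^n\vee b\le e^n\vee z,$$
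as required. In a kite, if $e$ is lower, then $b=0$ and $t=1$. If $e$ is upper and $b$ is lower, then $b/t$ is lower. If both are upper, then $t=e$ and $b/t\le be^{-1}\le e^n$. So \eqref{e:step} holds in every block.

In general, if $b/t$ and $e^n$ lie in $N_P$, then so do $e$, $t$ and $b$, and $h_P$ is a homomorphism on $N_P$. Hence \eqref{e:step} follows from Lemma~\ref{l:separate}.

Now let $a\le e^n$ for all $n$, and let $b=\bigwedge_ne^n$. By \eqref{e:step}, $b/t=b$. Since $b\le e\le t$, we get $b=(b/t)t=bt=be$. As $a=(a/b)b$, it follows that $ae=a$. The equality $ea=a$ is the mirror.
\end{proof}

Commutativity theorems under Archimedean hypotheses of this kind go back to Bosbach's work on divisibility semigroups \cite{Bo80}. We include a proof through components, modeled on the usual argument for $\ell$-groups \cite{Da}.

\begin{lemma}\label{l:chain}
Every component of an Archimedean integral GBL-algebra $\m A$ is a chain.
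\end{lemma}
\begin{proof}
For $a,x,y\in A$ put
$$s=x\ld y,\qquad t=y\ld x,\qquad w=s\vee(a\ld ta),\qquad e=(s\vee t)\ld w.$$
We claim that $a\le e^n$ for all $n$. By Lemma~\ref{l:separate}, it suffices to check this after applying $h=h_P$, where $a,e\in N_P$.

If $s,t\notin N_P$, then $h(s\vee t)=0$. If only $t\notin N_P$, then $x\notin N_P$ and $h(s)=1$. If only $s\notin N_P$, then $h(t)=1$ and $h(a\ld ta)=1$. In these three cases $h(e)=1$. If $s,t\in N_P$, we compute in the block, omitting $h$. There $s\vee t=1$, so $e=w$ and $s^n\vee t^n=1$. Hence
$$a=s^na\vee t^na=s^na\vee a(a\ld ta)^n\le w^n.$$
This proves the claim, so $ae=a$.

Let $(\m B,\C)$ be a component of $\m A$, and let $a,s,t\in B$ with $s\vee t=1$. Then $s=t\ld s$ and $t=s\ld t$, so the above gives $aw=a$ for $w=s\vee(a\ld ta)$. For $Q\in\C$, this yields $w\in Q$ if $a\in L(Q)$, and \eqref{e:component} yields $w\in Q$ otherwise. So $w=1$. With the mirror statement, this shows that every polar $S^\perp=\{t:s\vee t=1\text{ for all }s\in S\}$ is a normal filter of $\m B$.

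If $s\vee t=1$, then $t\in\{s\}^\perp$ and $s\in\{s\}^{\perp\perp}$. These two filters meet in $\{1\}$, so one of them lies in a given $Q\in\C$. A normal filter contained in $Q$ is contained in every conjugate of $Q$, and so it is trivial. Hence $s=1$ or $t=1$. By prelinearity, $\m B$ is a chain.
\end{proof}

\begin{theorem}\label{t:complete}
Every Dedekind $\sigma$-complete GBL-algebra is commutative.
\end{theorem}
\begin{proof}
This is known for $\ell$-groups \cite{Da}. By the decomposition of \cite{GT} and Lemma~\ref{l:archimedean}, we may therefore assume that $\m A$ is integral and Archimedean. Let $c=ab\ld ba$. It suffices to show that $ab\le c^n$ for all $n$, since then $ab=abc\le ba$. By Lemma~\ref{l:separate}, we need only check this in $\m2$, where it is clear, and in each component $\m B$. By Lemma~\ref{l:chain}, $\m B$ is a chain.

Let $\m B$ be an integral GMV-algebra. By Lemma~\ref{l:GMV}(2), every element of $G^-$ other than $1$ lies below an element of $B$ other than $1$. So no two such elements join to $1$, and $G$ is totally ordered. We may assume $a\wedge b<1$. By H\"older's theorem, the group commutator $k=(ab)^{-1}ba$ lies in the largest convex subgroup omitting $a\wedge b$. So $(k\wedge1)^n\ge a\wedge b$. In $\m B$ we have $c=\gamma(ab)\ld\gamma(ba)=ab\ld\gamma(ba)\ge k\wedge1$. Hence $c^n\ge a\wedge b$, which suffices.

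Otherwise, let $U$ be as in Lemma~\ref{l:U}. If $a,b\in U$, the same argument applies to $\m U$. If not, then $ab\notin U$ and $c\in U$, so $ab\le c^n$.
\end{proof}

\begin{corollary}
Every unital quantale in which $a\le b$ implies $a=bc=db$ for some $c$ and $d$ is commutative.
\end{corollary}

\end{document}
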